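\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Open Problem,sibling=theorem,style=definition]{problem}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kAPC}{\textsf{$k$-APC}}
\newcommand{\kAPVC}{\textsf{$k$-APVC}}

\title{A Short Proof for All-Pairs Bounded Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsf{$k$-Bounded All-Pairs Connectivity} (\kAPC) problem asks for the
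number of edge-disjoint paths from $s$ to $t$, capped at $k$, for all pairs
$(s,t)$ in a directed graph on $n$ vertices. Akmal and Jin [ICALP 2023] solved
it in $\tilde O((kn)^\omega)$ time, where $\omega$ is the matrix multiplication
exponent. Akmal [SOSA 2024] then gave a simpler analysis using generating
functions. Both proofs study a matrix indexed by edges, which is too large for
the algorithm to invert directly.

We give a one-page proof of this theorem, with a simpler algorithm. Replace each
edge in the adjacency matrix by a random $k\times k$ matrix of rank one, and call
the result $A$. The answer for $(s,t)$ is the rank of the $(s,t)$ block of
$(I-A)^{-1}$. The proof needs no edge-indexed matrix, flow vectors, power series,
or graph gadgets.

As a by-product, the same proof allows the blocks to be Toeplitz. This gives an
$\tilde O(k^2n^\omega)$ time algorithm for $k\le n$, answering a question of
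Akmal and Jin, and recovers their result on vertex connectivity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a directed graph with $n$ vertices and $m$ edges. For distinct
vertices $s$ and $t$, the \emph{connectivity} $\lambda(s,t)$ is the largest
number of edge-disjoint paths from $s$ to $t$, that is, the maximum flow value
under unit capacities. Cheung, Lau, and Leung \cite{CLL} computed all of these
values in $\tilde O(m^\omega)$ time\footnote{The notation $\tilde O$ hides
polylogarithmic factors. As in the earlier work, we follow the convention that
$a\times a$ matrices can be multiplied in $O(a^\omega)$ field operations.} by
inverting a random $m\times m$ matrix.

One can hope to do better when only small connectivities matter. In the
\textsf{$k$-Bounded All-Pairs Connectivity} (\kAPC) problem, the required output
is $\min(k,\lambda(s,t))$ for all distinct $s$ and $t$. The case $k=1$ is
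transitive closure, and the case $k=2$ was solved in $\tilde O(n^\omega)$ time in
\cite{GGIPU}. Abboud et al.\ \cite{Abboud} treated larger $k$ in acyclic graphs.
They also studied vertex cuts, which leads to the problem \kAPVC: compute
$\min(k,\nu(s,t))$ for all distinct $s$ and $t$, where $\nu(s,t)$ is the largest
number of internally vertex-disjoint paths from $s$ to $t$.

The main theorem of Akmal and Jin \cite{AJ} solves \kAPC{} on all directed graphs
in $\tilde O((kn)^\omega)$ time. Their algorithm inverts a matrix of order
$O(kn)$. Their proof, however, concerns a larger matrix indexed by edges, as does
the later proof of Akmal \cite{Akmal}. We show that the small matrix is the
easier one to analyze. This also helps with the following question, which Akmal
and Jin raised after solving \kAPVC{} in $\tilde O(k^2n^\omega)$ time.

\begin{problem}[{\cite[Section 8]{AJ}}]
\label{prob:faster}
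Does \kAPC{} also admit an $\tilde O(k^2n^\omega)$ time algorithm?
\end{problem}

\subsection{Our Contribution}

Our main contribution is a short proof of the theorem of Akmal and Jin, for every
$k$ and with parallel edges allowed. Like theirs, our algorithms are Monte Carlo.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
There is a randomized algorithm which, given $k\ge1$ and a directed multigraph on
$n$ vertices, runs in $\tilde O((kn)^\omega)$ time and solves \kAPC{} with
probability at least $1-1/(kn)^2$.
\end{restatable}

The whole proof is in \cref{sec:encoding,sec:algorithm}. Beyond elementary linear
algebra, it uses Menger's theorem, the Schwartz--Zippel lemma, and fast matrix
arithmetic.

The proof asks little of the random matrix, so we are free to choose one that is
cheaper to invert. This gives a second result, on which the proof of
\cref{thm:main} does not depend.

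\begin{restatable}{theorem}{fastthm}
\label{thm:fast}
There is a randomized algorithm which runs in
$\tilde O(k^2n^\omega+k^\omega n^2)$ time and solves \kAPC{} with probability at
least $1-2/(kn)^2$.
\end{restatable}

For $k\le n$ this bound is $\tilde O(k^2n^\omega)$. In particular it settles
Open Problem~\ref{prob:faster} for simple graphs, where all connectivities are
below $n$. We know of no earlier answer. The \kAPVC{} bound of \cite{AJ} follows
by vertex splitting (\cref{cor:vertex}).

\subsection{Comparison to Previous Results}

\subsubsection*{Earlier Proofs}

Akmal and Jin \cite{AJ} build an edge-indexed matrix $LR$ of low rank. They
relate submatrices of $(I-LR)^{-1}$ to connectivities by redeveloping the flow
vector framework of \cite{CLL} for such matrices. To obtain the running time,
they add gadgets that give every original vertex indegree and outdegree $k$,
apply the identity $(I-LR)^{-1}=I+L(I-RL)^{-1}R$, and multiply $(I-RL)^{-1}$ by
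parts of $L$ and $R$.

The simplest proof we know of is that of Akmal \cite{Akmal}. It keeps the
algorithm and its edge-indexed matrix, and replaces flow vectors by enumeration.
Minors of the inverse are expanded as formal power series over families of walks,
intersecting families are cancelled by swapping suffixes, and the result is then
carried over to the low-rank setting. Unlike ours, that proof avoids Menger's
theorem.

Our matrix $A$ is essentially the matrix $RL$ of \cite{AJ}, formed on the graph
without gadgets. What is new is that the blocks of $(I-A)^{-1}$ already have the
desired ranks, and that this has a direct proof. The edge-indexed matrix, the
inversion identity, the gadgets, and the final multiplications all disappear. In
place of flow vectors or cancellation of walks, we compare the kernels of two
matrices.

\subsubsection*{Borrowed Ideas}

That comparison of kernels is a case of the \emph{nullity theorem} of Gustafson
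\cite{Gustafson} and of Fiedler and Markham \cite{FM}. We prove the case we need.
Certifying a rank by setting the variables along disjoint paths to one is
standard in network coding \cite{KM,CLL}, and the assignment in \cref{lem:paths},
with one coordinate per path, is taken from \cite{AJ}. \cref{thm:fast} uses
classical block Toeplitz inversion \cite{Akaike,Watson}.

\subsubsection*{Additional Related Work}

Choudhary, Kumar, and Saggi \cite{CKS} recently gave sensitivity oracles for
all-pairs bounded flow. They too work with a matrix of order $O(kn)$ having one
rank-one term per edge. They derive it from matroid intersection and random
representations of matroid unions, analyze it by a Cauchy--Binet expansion, and
answer queries by determinant updates. Our argument uses none of these tools.

\subsection{Organization}

\cref{sec:prelim} fixes notation and lists the standard facts we use, and
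\cref{sec:overview} explains the idea. \cref{sec:encoding} relates block ranks to
connectivities, and \cref{sec:algorithm} deduces \cref{thm:main}.
\cref{sec:fast} proves \cref{thm:fast}, and \cref{sec:conclusion} lists open
questions. \cref{app:toeplitz} recalls how block Toeplitz matrices are inverted.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Graph Assumptions}
The input is a directed multigraph $G=(V,E)$ with $n\ge2$ vertices, and $E(u,v)$
is the set of edges from $u$ to $v$. As in \cite{AJ}, we assume that $G$ has no
loops and that $|E(u,v)|\le k$ for all $u,v$. Excess edges can be dropped while
reading the input, because $k$ simple paths use no loop and at most $k$ edges of
each $E(u,v)$.

\begin{proposition}[Menger's Theorem {\cite[Section 9.1]{Schrijver}}]
\label{prop:menger}
For distinct $s,t\in V$, there is a partition of $V$ into sets $S\ni s$ and
$T\ni t$ with exactly $\lambda(s,t)$ edges from $S$ to $T$.
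\end{proposition}

\paragraph*{Matrix Notation}
Write $[k]=\{1,\dots,k\}$. The rows and columns of a $kn\times kn$ matrix $M$ are
indexed by $V\times[k]$. For $S,T\subseteq V$, we write $M[S,T]$ for the
submatrix with rows $S\times[k]$ and columns $T\times[k]$. For vertices $u$ and
$v$, the \emph{block} $M[u,v]$ is the $k\times k$ matrix $M[\{u\},\{v\}]$. The
adjugate $\adj M$ is the transposed matrix of cofactors. It equals
$(\det M)M^{-1}$ when $M$ is invertible. Vectors are columns, and
$\vec\delta_1,\dots,\vec\delta_k$ are the unit vectors of length $k$.

\paragraph*{Matrix and Polynomial Computation}
We compute in $\F_p$ for a prime $p$ between $4(kn)^5$ and $8(kn)^5$. Finding $p$
by random sampling, and each field operation, takes time polylogarithmic in $kn$.

\begin{proposition}[\cite{BH,IMH}]
\label{prop:arith}
The product of two $a\times a$ matrices over a field, the rank of such a matrix,
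and its inverse when it has one, can each be found in $O(a^\omega)$ field
operations.
\end{proposition}

\begin{proposition}[Schwartz--Zippel Lemma {\cite[Theorem 7.2]{MR}}]
\label{prop:sz}
A nonzero polynomial over $\F_p$ of total degree at most $d$ vanishes at a
uniformly random point with probability at most $d/p$.
\end{proposition}

\section{Proof Overview}
\label{sec:overview}

For $k=1$ there is a familiar algorithm. Put random weights on the edges, let $A$
be the weighted adjacency matrix, and test whether the $(s,t)$ entry of
$(I-A)^{-1}$ is nonzero. We do the same with $k\times k$ matrices as weights, and
take the rank of the $(s,t)$ block. The weights have rank one, which expresses
that edges have unit capacity.

A cut with $\lambda$ edges gives an off-diagonal corner of $I-A$ of rank at most
$\lambda$. Inversion preserves the rank of such a corner, so the answer is never
too large. Conversely, up to $k$ edge-disjoint paths can be routed in separate
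coordinates, where they do not interact. So some choice of weights gives the
right answer, and therefore a random choice almost always does.

\section{Block Matrix Encoding}
\label{sec:encoding}

Give each edge $e$ a \emph{weight} $W_e$, which is a $k\times k$ matrix over some
field. Define $kn\times kn$ matrices $A$ and $M$ by
\begin{equation}
\label{eq:M}
A[u,v]=\sum_{e\in E(u,v)}W_e
\qquad\text{and}\qquad
M=I-A.
\end{equation}
Throughout this section, fix distinct vertices $s$ and $t$, and put
$r=\min(k,\lambda(s,t))$.

\begin{lemma}
\label{lem:cut}
If every weight has rank at most one and $M$ is invertible, then
$\rank M^{-1}[s,t]\le r$.
\end{lemma}
\begin{proof}
Take $S$ and $T$ from \cref{prop:menger}. The matrix $M[S,T]=-A[S,T]$ is a sum of
matrices of rank at most one, one for each edge from $S$ to $T$. Hence its rank
is at most $\lambda(s,t)$.

Let $U$ be the space of vectors indexed by $V\times[k]$ that vanish on
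$S\times[k]$. After padding with zeros, the kernels of $M[S,T]$ and $M^{-1}[S,T]$
are
\[
\{\vec z\in U: M\vec z\in U\}
\qquad\text{and}\qquad
\{\vec z\in U: M^{-1}\vec z\in U\}.
\]
Multiplication by $M$ maps the first space bijectively onto the second. So
$M[S,T]$ and $M^{-1}[S,T]$, which have the same shape, have the same rank. The
block $M^{-1}[s,t]$ is a $k\times k$ submatrix of $M^{-1}[S,T]$, so its rank is
at most $\min(k,\lambda(s,t))$.
\end{proof}

\begin{lemma}
\label{lem:paths}
Let $P_1,\dots,P_r$ be edge-disjoint simple paths from $s$ to $t$. Set
$W_e=\vec\delta_i\vec\delta_i^{\,\top}$ if $e$ lies on $P_i$, and $W_e=0$ if $e$
lies on none of the paths. Then $M$ is invertible, and $M^{-1}[s,t]$ is the
diagonal matrix with $r$ ones followed by $k-r$ zeros.
\end{lemma}
\begin{proof}
Here $A$ is the adjacency matrix of the graph on $V\times[k]$ that has a copy of
$P_i$ in layer $V\times\{i\}$ for each $i\le r$, and no other edges. Thus $A^n=0$
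and $M^{-1}=I+A+\dots+A^{n-1}$, whose entries count the paths of this graph.
There is one path from $(s,i)$ to $(t,j)$ if $i=j\le r$, and none otherwise.
\end{proof}

\begin{lemma}
\label{lem:random}
Set $W_e=\vec x_e\vec x_e^{\,\top}$ for independent uniform vectors
$\vec x_e\in\F_p^k$. With probability at least $1-4k^2n/p$, the matrix $M$ is
invertible and $\rank M^{-1}[s,t]=r$.
\end{lemma}
\begin{proof}
Regard the coordinates of the $\vec x_e$ as variables, so that the entries of $M$
have degree at most two. Let $g$ be the leading $r\times r$ minor of
$(\adj M)[s,t]$, with $g=1$ if $r=0$. The polynomial $g\cdot\det M$ has degree at
most $2kn(r+1)\le4k^2n$. It is nonzero at a point exactly when $M$ is invertible
there and the leading $r\times r$ minor of $M^{-1}[s,t]$ is nonzero.

\cref{lem:paths} supplies such a point: take $\vec x_e=\vec\delta_i$ on $P_i$ and
$\vec x_e=\vec0$ elsewhere. By \cref{prop:sz}, a random point is also such a
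point with probability at least $1-4k^2n/p$. In that event
$\rank M^{-1}[s,t]\ge r$, and \cref{lem:cut} gives equality.
\end{proof}

\section{Connectivity Algorithm}
\label{sec:algorithm}

\begin{algorithm}[ht]
\caption{Solving \kAPC{} with one matrix inversion.}
\label{alg:main}
\begin{algorithmic}[1]
\State Draw a uniform vector $\vec x_e\in\F_p^k$ for each edge $e$, and form $M$
from \eqref{eq:M} with $W_e=\vec x_e\vec x_e^{\,\top}$.
\State Compute $M^{-1}$, and abort if it does not exist.
\State For all distinct $s,t\in V$, report $\rank M^{-1}[s,t]$ as
$\min(k,\lambda(s,t))$.
\end{algorithmic}
\end{algorithm}

\mainthm*
\begin{proof}
By \cref{lem:random} and a union bound over the pairs $(s,t)$, \cref{alg:main}
fails with probability at most $4k^2n^3/p\le1/(kn)^2$.

Each block $A[u,v]$ equals $XX^\top$, where the columns of $X$ are the at most
$k$ vectors $\vec x_e$ with $e\in E(u,v)$. So by \cref{prop:arith}, steps 1 and 3
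take $O(k^\omega)$ field operations per pair of vertices, and step 2 takes
$O((kn)^\omega)$. Since $\omega\ge2$, the total time is $\tilde O((kn)^\omega)$.
\end{proof}

\section{A Faster Algorithm from Toeplitz Weights}
\label{sec:fast}

The proof of \cref{thm:main} is complete. We now speed up the inversion by
changing the weights. Call a $kn\times kn$ matrix \emph{block Toeplitz} if it is
a $k\times k$ array of $n\times n$ matrices in which the $(i,j)$ member depends
only on $i-j$. The following fact is classical. We prove it in
\cref{app:toeplitz} to make clear that it holds over every field.

\begin{proposition}[\cite{Akaike,Watson}]
\label{prop:toeplitz}
Let $B$ be a block Toeplitz matrix whose leading $jn\times jn$ submatrix is
invertible for each $j\in[k]$. Then $B^{-1}$ can be computed in $O(k^2n^\omega)$
field operations.
\end{proposition}

Draw independent uniform $a_e,c_e\in\F_p$ for each edge $e$, and set
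\begin{equation}
\label{eq:toeplitz}
W_e[i,j]=c_e\,a_e^{\,k+i-j}\qquad(i,j\in[k]).
\end{equation}
This entry is the product of $c_ea_e^{\,i}$ and $a_e^{\,k-j}$, so $W_e$ has rank
at most one.

\begin{lemma}
\label{lem:toeplitz-random}
Fix distinct $s,t\in V$ and put $r=\min(k,\lambda(s,t))$. Under the weights
\eqref{eq:toeplitz}, with probability at least $1-4k^3n/p$, the matrix $M$ is
invertible and $\rank M^{-1}[s,t]=r$.
\end{lemma}
\begin{proof}
Since $p>k$, some extension of $\F_p$ contains a primitive $k$th root of unity
$\zeta$. The $k\times k$ matrix $\Phi[i,j]=\zeta^{ij}$ has inverse
$\Phi^{-1}[i,j]=\zeta^{-ij}/k$. Take the paths of \cref{lem:paths}. Set
$(a_e,c_e)=(\zeta^\ell,1/k)$ on $P_\ell$ and $(a_e,c_e)=(0,0)$ elsewhere. For $e$
on $P_\ell$ we get $W_e[i,j]=\zeta^{\ell(i-j)}/k$, that is,
$W_e=\Phi\,\vec\delta_\ell\vec\delta_\ell^{\,\top}\Phi^{-1}$. So $M$ is the
matrix of \cref{lem:paths} conjugated by the block diagonal matrix with $n$
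copies of $\Phi$. At this point, therefore, $M$ is invertible and $M^{-1}[s,t]$
has rank $r$.

Now regard the $a_e$ and $c_e$ as variables, so that the entries of $M$ have
degree at most $2k$. Let $g$ be an $r\times r$ minor of $(\adj M)[s,t]$ that is
nonzero at the point above, with $g=1$ if $r=0$. Then $g\cdot\det M$ is a nonzero
polynomial with coefficients in $\F_p$, of degree at most $2k^2n(r+1)\le4k^3n$.
\cref{prop:sz} and \cref{lem:cut} finish the proof as before.
\end{proof}

\fastthm*
\begin{proof}
Run \cref{alg:main} with the weights \eqref{eq:toeplitz}. When the indices
$(v,i)$ are sorted by $i$ first, $M$ is block Toeplitz. Its $2k-1$ defining
$n\times n$ matrices can be built in $O(km+kn^2)=O(k^2n^2)$ field operations,
since each edge contributes to $2k-1$ of their entries.

Each of the $k$ leading minors in \cref{prop:toeplitz} is a polynomial of degree
at most $2k^2n$ with constant term $1$. So with probability at least $1-2k^3n/p$
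none of them vanishes, and we obtain $M^{-1}$ in $O(k^2n^\omega)$ field
operations. (We abort if that computation meets a singular matrix.) The ranks
cost $O(k^\omega n^2)$ further operations. By \cref{lem:toeplitz-random}, the
failure probability is at most $(4k^3n^3+2k^3n)/p\le2/(kn)^2$.
\end{proof}

\begin{corollary}[First proved in \cite{AJ}]
\label{cor:vertex}
On simple directed graphs, \kAPVC{} has a randomized $\tilde O(k^2n^\omega)$ time
algorithm.
\end{corollary}
\begin{proof}
We may assume $k\le n$. Replace each vertex $v$ by an edge $(v^-,v^+)$, and each
original edge $(u,v)$ by $(u^+,v^-)$. Edge-disjoint simple paths from $s^+$ to
$t^-$ correspond to internally vertex-disjoint paths from $s$ to $t$, whether or
not $(s,t)$ is an edge. So $\nu(s,t)=\lambda(s^+,t^-)$, and we apply
\cref{thm:fast} to the new graph on $2n$ vertices.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

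Bounded connectivities are the ranks of the blocks of a single inverse matrix.
Two questions seem natural from this point of view.
\begin{enumerate}
\item \cref{thm:fast} writes down all $k^2n^2$ entries of $M^{-1}$, although $M$
is described by $O(kn^2)$ field elements. Can the block ranks be found faster
from a compact description of the inverse?
\item \cref{lem:cut} holds for all weights of rank at most one, so randomness is
needed only for invertibility and the lower bound. Can suitable weights be found
deterministically in the same time?
\end{enumerate}

\appendix

\section{Block Toeplitz Inversion}
\label{app:toeplitz}

This appendix is needed only for \cref{sec:fast}. The argument is the standard
Levinson--Trench recursion, and ``block'' here means an $n\times n$ block.

\begin{proof}[Proof of \cref{prop:toeplitz}]
Let $B_j$ be the leading $jn\times jn$ submatrix of $B$. It is both the top left
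and the bottom right corner of $B_{j+1}$. By Jacobi's identity for complementary
minors, the first and last diagonal blocks of $B_j^{-1}$ have determinant
$\det B_{j-1}/\det B_j$, where $\det B_0=1$. So these blocks are invertible.

Let $F_j$ and $L_j$ be the first and last block columns of $B_j^{-1}$, so that
$F_1=L_1=B_1^{-1}$. For $j<k$, let $Y$ have two block columns: $F_j$ with a zero
block appended below, and $L_j$ with a zero block appended above. The two corners
of $B_{j+1}$ give
\[
B_{j+1}Y=\begin{pmatrix}I&\beta\\0&0\\\alpha&I\end{pmatrix},
\qquad\text{and hence}\qquad
Y=\begin{pmatrix}F_{j+1}&L_{j+1}\end{pmatrix}
\begin{pmatrix}I&\beta\\\alpha&I\end{pmatrix}.
\]
Here the zeros stand for $j-1$ block rows, and the blocks $\alpha$ and $\beta$
can be computed with $O(j)$ block products. The columns of $Y$ are independent,
because the top block of $F_j$ is invertible and $L_j$ has independent columns.
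So the last factor is invertible, and we obtain $F_{j+1}$ and $L_{j+1}$ in
$O(jn^\omega)$ operations.

In $O(k^2n^\omega)$ operations we thus find the first and last block columns of
$N=B^{-1}$. The same procedure applied to $B^\top$ finds its first and last block
rows. Finally, $B_{k-1}^{-1}$ is the Schur complement in $N$ of the last diagonal
block $N_{k,k}$, and also of the first diagonal block $N_{1,1}$. Therefore, for
$1\le i,j<k$,
\[
N_{i,j}-N_{i,k}N_{k,k}^{-1}N_{k,j}
=N_{i+1,j+1}-N_{i+1,1}N_{1,1}^{-1}N_{1,j+1}.
\]
This determines each remaining block $N_{i+1,j+1}$ from $N_{i,j}$ in
$O(n^\omega)$ operations.
\end{proof}

\end{document}
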